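\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\F{\mathbb{F}}
\def\Dc{\mathcal{D}}
\def\Fc{\mathcal{F}}
\def\Hc{\mathcal{H}}
\def\Kc{\mathcal{K}}
\def\Rc{\mathcal{R}}
\def\one{\mathbf{1}}
\def\sgn{\operatorname{sgn}}
\def\ran{\operatorname{Ran}}
\def\ni{\noindent}
\def\ep{\hbox{ }\hfill$\Box$\medskip}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1.} \textit{#2}}

\begin{document}
\title{Strong and Weak Values in Stochastic Control\\ under State Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
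\maketitle

\begin{abstract}
We consider a controlled diffusion that must remain in an arbitrary closed set, and ask whether its value on a given filtered space is the limit of penalized values, or equivalently the value of the weak formulation. For $dX=(b(s,X)+B\alpha)ds+\Sigma dW$ with $|\alpha|\le1$, we prove that this holds for all drifts, rewards and constraints if and only if $\Sigma=0$ or $\ran B\subset\ran\Sigma$. The failure can be severe. A polynomial problem has weak value $0$ and strong value $-\infty$. With smooth Lipschitz coefficients and a ball as constraint, the strong value function need not be Borel, and no separable filtered space repairs the defect. We also answer a question of Yong and Zhang on Markovian open-loop and closed-loop values. In the positive direction, we prove that penalization converges, for every closed constraint, when the controlled state is scalar, when the constrained variables are free of noise, and when the dynamics is linear with additive noise.
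\end{abstract}

\section{Introduction}

Many stochastic control models carry a hard restriction on the state: a reservoir cannot overflow, and an inventory cannot become negative. A control is then allowed only if, almost surely,
\[
(s,X_s)\in\Dc\quad\mbox{at all times } s,
\]
for a given closed set $\Dc$. In the \emph{strong} formulation of such a problem, the filtered space and the Brownian motion are given. In the \emph{weak} formulation they are chosen by the controller. Without constraint and for regular data, the two formulations have the same value, see e.g. El Karoui and Tan \cite{ET}.

The PDE theory of state constraints, started by Soner \cite{So} and developed for diffusions by Katsoulakis \cite{Ka}, Bouchard and Nutz \cite{BN} and recently Bayraktar, Ding and Ekren \cite{BDE}, relies on conditions at the boundary of $\Dc$. Results for general closed sets, such as the viability theorem of Buckdahn, Peng, Quincampoix and Rainer \cite{BPQR} or the linear programming approach of Goreac, Ivascu and Serea \cite{GIS}, concern the weak formulation. The level set method of Bokanowski, Picarelli and Zidani \cite{BPZ} works on a given space, but requires optimal controls for an auxiliary problem.

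Kharroubi \cite{Kh} treats an arbitrary closed set in the strong formulation, for switching controls. His central statement is that the constrained value is the decreasing limit of unconstrained penalized values. From it he derives upper semicontinuity, dynamic programming, and a characterization of the value as a maximal viscosity solution. It is natural to ask whether such a theory exists for controls that act continuously. We study this question in a favourable setting: the control set is convex and compact, the drift is affine in the control, and the volatility is not controlled. The penalized values then converge to the weak value, so the issue is whether there is a \emph{gap} between the strong and weak values.

Our main result, Theorem \ref{T:crit}, is an exact criterion for additive noise. For
\[
dX_s=\big(b(s,X_s)+B\alpha_s\big)ds+\Sigma\,dW_s,\qquad |\alpha_s|\le 1,
\]
there is no gap, whatever the drift, the rewards and $\Dc$, if and only if $\Sigma=0$ or $\ran B\subset\ran\Sigma$. These are the two trivial cases: either there is no noise, or the control has no influence on admissibility. In every other case, already in dimension two, a gap occurs on an open set of initial data, with a smooth drift and with a constraint that can be met from each of its points.

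We also show how large the failure can be. Theorem \ref{T:poly} gives an explicit polynomial system for which maximizing the mean of one coordinate, with no constraint at all, yields $0$ in the weak formulation and $-\infty$ on the Brownian filtration. Corollary \ref{C:YZ} shows that the viability theorem has no strong version. Theorem \ref{T:anal} concerns smooth Lipschitz systems and holds for all large compact constraints at once. There, the set of parameters for which the strong problem is feasible can be any analytic subset of a cube. The strong value function can thus fail to be Borel, and cannot be characterized as a semicontinuous solution of any equation. Moreover, one system exhibits a gap at almost every point of a cube on \emph{every} separable filtered space.

On the positive side, Theorems \ref{T:scalar} and \ref{T:det} extend the penalization theorem of \cite{Kh}, with no assumption on the closed set, to three classes of systems. These include continuous-rate versions of the storage and mining models of \cite{Kh}.

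Our negative results rest on the mechanism of Tsirelson's equation \cite{Ts75}, in the discrete form studied by Yor \cite{Yor}. It has been used in control before. Wang and Zhang \cite{WZ} obtain from it a problem without strong optimal control. The closest work is that of Yong and Zhang \cite{YZ}, who obtain different open-loop and closed-loop values for a measurable path-dependent payoff, and ask for a state-dependent example \cite[Remark 3.3(i)]{YZ}. Corollary \ref{C:YZ} provides one. A planar motion with deterministic radius and undetermined angle, which we use in Section \ref{S:fail}, appears in Larsson and Ruf \cite{LR} and Cox and Robinson \cite{CR}. In the control problem of \cite{CR} the two values turn out to agree. When the volatility is controlled, obstructions are to be expected from Tsirelson's theorem on Walsh's Brownian motion \cite{Ts97}. Recording violations in an additional coordinate is a standard device, see \cite{BN,BPZ}.

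Section \ref{S:form} sets up the problem. Section \ref{S:sing} shows that a separable filtered space can solve equations of Tsirelson type only at countably many times. Section \ref{S:fail} contains the counterexamples, Section \ref{S:pos} the convergence theorems and Section \ref{S:crit} the criterion. Standard compactness arguments are placed in the Appendix.

\section{Problem formulation}\label{S:form}

\subsection{The constrained problem}

Fix $T>0$. A \emph{basis} is a complete probability space with a filtration $\F=(\Fc_s)_{s\le T}$ satisfying the usual conditions, together with an $\R^q$-valued $\F$-Brownian motion $W$. It is \emph{Brownian} if $\F$ is the completed filtration of $W$, and \emph{separable} if $L^2(\Fc_T)$ is separable. Brownian bases are separable, and so is every basis built on a completed Borel probability on a Polish space.

\paragraph{Controls.} Let $A\subset\R^m$ be nonempty, convex and compact. A control is an $A$-valued progressively measurable process.

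\paragraph{Controlled diffusion.} Given $(t,x)\in[0,T]\times\R^d$ and a control $\alpha$, the state solves
\begin{equation}\label{sde}
dX_s=\big(b(s,X_s)+B(s,X_s)\alpha_s\big)ds+\sigma(s,X_s)dW_s,\qquad X_t=x .
\end{equation}
\textbf{(H1)} The functions $b$, $B$, $\sigma$ are continuous, and Lipschitz in $x$ uniformly in time.

\paragraph{Expected payoff.} We set
\[
J(t,x,\alpha)=\E\Big[g(X_T)+\int_t^Tf(s,X_s,\alpha_s)ds\Big].
\]
\textbf{(H2)} The functions $f$ and $g$ are bounded, continuous, and Lipschitz in $x$ uniformly in the other variables. Moreover $f$ is concave in the control variable.

\paragraph{State constraint.} Let $\Dc\subset[0,T]\times\R^d$ be closed and nonempty. A control is \emph{admissible} from $(t,x)$ if almost surely $(s,X_s)\in\Dc$ for all $s\in[t,T]$.

\paragraph{Value functions.} On a given basis, the \emph{strong value} $v(t,x)$ is the supremum of $J(t,x,\alpha)$ over admissible controls, with $\sup\emptyset=-\infty$. The \emph{weak value} $v^w(t,x)$ is the supremum of $v(t,x)$ over all bases. We omit $(t,x)$ when it is fixed.

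\subsection{Penalization}

Following \cite{Kh}, let $\Theta_n=\big(n\,{\rm dist}(\cdot,\Dc)\big)\wedge1$ and
\[
J_n(\alpha)=J(\alpha)-n\,\E\Big[\Theta_n(T,X_T)+\int_t^T\Theta_n(s,X_s)ds\Big],\qquad v_n=\sup_\alpha J_n(\alpha),
\]
where the supremum is over all controls. Since $X$ is continuous and $\Dc$ is closed,
\begin{equation}\label{dich}
J_n(\alpha)=J(\alpha)\ \mbox{ if $\alpha$ is admissible,}\qquad J_n(\alpha)\downarrow-\infty\ \mbox{ otherwise.}
\end{equation}
The next result follows from the compactification method of \cite{ENJ}. A proof is given in the Appendix.

\begin{Proposition}\label{P:pen}
Under \textbf{(H1)} and \textbf{(H2)}, $v_n$ does not depend on the basis and $v_n\downarrow v^w$. The function $v^w$ is upper semicontinuous. When $v^w(t,x)$ is finite, it is attained on some basis.
\end{Proposition}

Hence penalization converges to $v$ exactly when there is no gap.

\begin{Remark}{\rm
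The argument of \cite{Kh} returns from a weak limit to the Brownian filtration by means of a statement of its Appendix, according to which limits of stopping times of converging Brownian motions are stopping times of the limit. That statement does not hold in general. For $\tau^n=\frac T2(1+\one_{\{\sin(nW_{T/2})>0\}})$, the pair $(W,\tau^n)$ converges in law to $(W,\tau)$ with $\tau$ nonconstant and independent of $W$, and a Skorokhod representation gives a counterexample. We use no result of \cite{Kh}, and our examples do not contradict its conclusions on switching.}
\end{Remark}

\section{Singular times of a basis}\label{S:sing}

Given a basis, put $\Hc_s=\Fc_s\vee\sigma(W_u,\,u\le T)$ and $\Hc_{\theta+}=\bigcap_{s>\theta}\Hc_s$. Although $\F$ is right-continuous, $(\Hc_s)$ need not be, because intersections and suprema of $\sigma$-fields do not commute \cite{We}. We call $\theta\in[0,T)$ \emph{singular} if $\Hc_{\theta+}\neq\Hc_\theta$, and \emph{regular} otherwise.

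\begin{Lemma}\label{L:count}
A Brownian basis has no singular time. A separable basis has at most countably many.
\end{Lemma}

\ni\textbf{Proof.} On a Brownian basis $\Hc_s=\Fc_T$ for all $s$. In general, choose for each singular $\theta$ a unit vector in $L^2(\Hc_{\theta+})$ orthogonal to $L^2(\Hc_\theta)$. Since $\Hc_{\theta+}\subset\Hc_{\theta'}$ for $\theta<\theta'$, these vectors form an orthonormal family in $L^2(\Fc_T)$. \ep

At a regular time, an equation of Tsirelson type cannot be solved, even on an event of positive probability.

\begin{Lemma}\label{L:tsi}
Let $\theta$ be regular and let $(s_n)_{n\ge1}$ decrease strictly to $\theta$. Let $U_n$ and $\Xi_n$ be complex random variables of modulus one. Suppose that $U_n$ is $\Fc_{s_n}$-measurable, that $\Xi_n$ is measurable with respect to $\Fc_\theta\vee\sigma(W_u,\,s_{n+1}\le u\le s_n)$, and that
\begin{equation}\label{osc}
\E[\Xi_n\,|\,\Rc_n]\to0\ \mbox{ in probability,}\qquad\mbox{where }\ \Rc_n=\Fc_{s_{n+1}}\vee\sigma(W_u,\,u\ge s_n).
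\end{equation}
Then the event $G=\{U_n=U_{n+1}\Xi_n\mbox{ for all large }n\}$ has probability zero.
\end{Lemma}

\ni\textbf{Proof.} We have $G\in\bigcap_n\Fc_{s_n}=\Fc_\theta$. The sequence $V_n=\one_GU_{n+1}\Xi_n\cdots\Xi_1$ is eventually constant. Since $V_n$ is $\Hc_{s_{n+1}}$-measurable, the limit $V$ is $\Hc_{\theta+}$-measurable, hence $\Hc_\theta$-measurable. Also $|V|=\one_G$.

Let $H$ be bounded and measurable with respect to $\Fc_\theta\vee\sigma(W_u,\,u\ge s_j)$. For $n\ge j$, every factor of $V_nH$ except $\Xi_n$ is $\Rc_n$-measurable. Therefore
\[
\big|\E[V_nH]\big|\le\|H\|_\infty\,\E\big|\E[\Xi_n|\Rc_n]\big|\longrightarrow0,
\]
and $\E[VH]=0$. As $j$ increases, these $\sigma$-fields increase and generate $\Hc_\theta$. Thus $V=0$ a.s. \ep

We shall use the following continuous version.

\begin{Lemma}\label{L:phase}
Let $q=1$ and $0\le t\le\theta<T$. Let $\varphi\in C^2(\R)$ with $\varphi'>0$ and $\varphi''$ bounded. Consider the equation
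\begin{equation}\label{phase}
|U_s|=1,\qquad dU_s=i\,\frac{\varphi(W_s-W_t)}{(s-\theta)^2}\,U_s\,ds,\qquad s>\theta .
\end{equation}
\begin{enumerate}[(i)]
\item If $\theta$ is regular and $U$ is an adapted process, then almost surely there is no $\varepsilon>0$ such that $U$ solves \eqref{phase} on $(\theta,\theta+\varepsilon)$.
\item On a suitable basis, \eqref{phase} has an adapted solution on $(\theta,T]$.
\end{enumerate}
\end{Lemma}

\ni\textbf{Proof.} (i) We apply Lemma \ref{L:tsi} with $s_n=\theta+2^{-n}(T-\theta)$, with $U_n=U_{s_n}$ (replaced by $1$ when its modulus is not one), and with
\[
\Xi_n=\exp\Big(i\int_{s_{n+1}}^{s_n}\frac{\varphi(W_u-W_t)}{(u-\theta)^2}du\Big).
\]
Only \eqref{osc} needs a proof. Put $h=s_n-s_{n+1}=s_{n+1}-\theta$. Let $\Lambda$ be the symmetric tent function on $[s_{n+1},s_n]$ of height $\sqrt h/2$, and set
\[
N=\frac{2W_{s_{n+1}+h/2}-W_{s_{n+1}}-W_{s_n}}{\sqrt h},\qquad \tilde W=W-N\Lambda .
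\]
Then $N$ is standard Gaussian and independent of $\Fc_{s_{n+1}}\vee\sigma(\tilde W)$, which contains $\Rc_n$. Conditionally on this $\sigma$-field, $\Xi_n=e^{i\Psi(N)}$ for the fixed function
\[
\Psi(a)=\int_{s_{n+1}}^{s_n}\frac{\varphi(\tilde W_u-W_t+a\Lambda_u)}{(u-\theta)^2}du .
\]
Differentiation gives
\[
|\Psi''|\le\frac{\|\varphi''\|_\infty}4,\qquad \Psi'(0)\ge\frac1{16\sqrt h}\min_{s_{n+1}\le u\le s_n}\varphi'(\tilde W_u-W_t).
\]
The minimum tends a.s. to $\varphi'(W_\theta-W_t)>0$, so $\Psi'(0)\to\infty$. Let $\E_N$ denote integration in $N$. The Gaussian identity $\E_N[Ne^{i\Psi(N)}]=i\E_N[\Psi'(N)e^{i\Psi(N)}]$ yields
\[
\Psi'(0)\,\big|\E_N[e^{i\Psi(N)}]\big|\le1+\|\varphi''\|_\infty/4 ,
\]
and \eqref{osc} follows.

(ii) Let $U$ be the pathwise solution whose value $U_T$ is uniform on the circle and independent of $W$. By rotation invariance, each $U_s$ is independent of $W$. The past of $(W,U)$ at time $s>\theta$ is generated by $(W_u)_{u\le s}$ and $U_s$, so it is independent of the later increments of $W$. Hence $W$ is a Brownian motion in the augmented filtration of $(W,U)$. \ep

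\section{Failure of the strong formulation}\label{S:fail}

In this section $q=1$, and $A$ is the closed unit disc of $\C=\R^2$. For $\rho\ge0$, $p\in\C$ and $a\in A$ we set
\begin{equation}\label{Phi}
\Phi(\rho,p,a)=\rho^2-2\rho\,{\rm Re}(\bar ap)+|p|^2=|p-\rho a|^2+\rho^2(1-|a|^2).
\end{equation}
This polynomial is affine in $a$ and nonnegative. For $\rho>0$ it vanishes exactly when $|p|=\rho$ and $a=p/\rho$.

\subsection{A polynomial example}

Consider the following system for $X=(R,Y,P,Z)\in\R\times\R\times\C\times\R$:
\begin{equation}\label{poly}
dR=ds,\quad dY=dW,\quad dP=(2R+iY)\alpha\,ds,\quad dZ=\big(Y^4Z-\Phi(R^2,P,\alpha)\big)ds .
\end{equation}
It does not satisfy \textbf{(H1)}, but it is triangular and has a unique global solution for every control.

\begin{Theorem}\label{T:poly}
Start \eqref{poly} from $X_t=0$ with $t<T$. On a suitable basis, there is a control of the feedback form $\alpha_s=P_s/|P_s|$, $s>t$, for which $Z\equiv0$. On any basis for which $t$ is regular, in particular on a Brownian basis, every control gives
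\[
Z_T<0\ \mbox{ a.s.}\qquad\mbox{and}\qquad\E[Z_T]=-\infty .
\]
Consequently, for every $M\ge0$, the constraint $Z\ge-M$ can be met in the weak formulation but not on such a basis.
\end{Theorem}

\ni\textbf{Proof.} We use \eqref{phase} with $\theta=t$ and $\varphi$ the identity. If $U$ is given by Lemma \ref{L:phase} (ii), then $\alpha=U$ produces $P=R^2U$. Hence $\Phi=0$ and $Z\equiv0$.

Now let $t$ be regular and let $\alpha$ be any control. Write $\Phi_s=\Phi(R_s^2,P_s,\alpha_s)$ and $U=P/R^2$. On a path for which $\Phi_s=0$ a.e. on some interval $(t,t+\varepsilon)$, we have there $|U|=1$, $\alpha=U$ a.e., and $dU=iYR^{-2}U\,ds$. By Lemma \ref{L:phase} (i), such paths form a null set. Therefore, a.s.,
\[
Z_s=-\int_t^s\exp\Big(\int_u^sY_r^4dr\Big)\Phi_u\,du<0\qquad\mbox{for all }s>t .
\]
Fix $s\in(t,T)$. By Jensen's inequality,
\[
-Z_T\ \ge\ |Z_s|\exp\Big(\int_s^TY_r^4dr\Big)\ \ge\ |Z_s|\exp\Big((T-s)^{-3}\Big(\int_s^TY_rdr\Big)^4\Big).
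\]
Given $\Fc_s$, the variable $\int_s^TY_rdr$ is a nondegenerate Gaussian. So the right-hand side has infinite conditional expectation. \ep

A variant with bounded coefficients answers the question of \cite{YZ}. It also shows that a set can be viable in the weak sense of \cite{BPQR} while its strong viability kernel is empty.

\begin{Corollary}\label{C:YZ}
There is a time-homogeneous system \eqref{sde} in $\R^5$, with $\sigma$ constant and $b,B$ bounded together with all their derivatives, which has the following properties for $t=0$.
\begin{enumerate}[(i)]
\item Starting from $0$, the probability that $X_T$ lies in the half-space $\{z\ge0\}$ is $0$ for every control adapted to $W$. It is $1$ for a weak solution under a Borel feedback.
\item There is a nonempty closed set $K$ in which, from each of its points, the state can be kept on a suitable basis. If $T>1$, this is possible from no point of $K$ on a Brownian basis.
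\end{enumerate}
\end{Corollary}

\ni\textbf{Proof.} Let $\rho$ be smooth, $1$-periodic, positive off the integers, and equal to $r^2$ near $r=0$. Take
\[
dR=ds,\quad dY=dW,\quad dP=\big(\rho'(R)+i\tanh Y\big)\alpha\,ds,\quad dZ=-\frac{\Phi(\rho(R),P,\alpha)}{1+|P|^2}\,ds,
\]
and $K=\{|p|=\rho(r),\ z=0\}$. Let $\theta\in[0,1)$ be the first time at which $R$ is an integer. On a Brownian basis, the previous argument with $\varphi=\tanh(y+\cdot)$ gives $Z_s<Z_\theta$ for all $s>\theta$. This proves both negative assertions.

Conversely, start in $K$. On each of the finitely many maximal time intervals where $\rho(R)>0$, solve $dU=i\tanh(Y)\rho(R)^{-1}U\,ds$. If the interval contains $0$, start from $p/|p|$. Otherwise prescribe at its midpoint a uniform value on the circle, these values being independent of each other and of $W$. As in Lemma \ref{L:phase} (ii), $W$ is a Brownian motion in the filtration of $(W,U)$. The control $\alpha=U$ gives $P=\rho(R)U$ and $Z\equiv0$, and it equals $P/|P|$ except at finitely many times. \ep

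\subsection{Arbitrary analytic viability sets}

The next result shows that a gap can survive changes of the initial state, of the constraint and of the basis. Recall that an analytic set is a continuous image of a Polish space, and that some analytic subsets of $[-1,1]$ are not Borel \cite[Section 14]{Ke}.

\begin{Theorem}\label{T:anal}
Let $E\subset[-1,1]^k$ be analytic, possibly empty. Put $T=4$, $d=k+6$ and $Q=[-3,-2]\times[-1,1]^{d-1}$. Write $x=(r,w,\dots)$ with $r\in\R$ and $w\in\R^k$. There exist smooth time-homogeneous coefficients satisfying \textbf{(H1)} and a compact set $K\subset\R^d$ such that, for $t=0$ and all $x\in Q$:
\begin{enumerate}[(i)]
\item on a suitable basis, some control keeps $X$ in $K$;
\item if $w\in E$, such a control exists on every basis;
\item if $w\notin E$ and the time $-r$ is regular, then $\sup_{s\le T}|X_s|$ is essentially unbounded for every control.
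\end{enumerate}
\end{Theorem}

\ni\textbf{Proof.} We let the controller choose the radius $\rho$ in \eqref{Phi} from a family. The phase can be reset wherever the radius vanishes, and we arrange that resets can accumulate at the critical time exactly when $w\in E$.

\step{1}{Coding of $E$.}
Let $\mathcal S\subset\{0,1\}^{\N}$ be the set of sequences $c=(c_n)_{n\ge1}$ with infinitely many ones. It is homeomorphic to $\N^{\N}$, so $E$ is the projection of a relatively closed set $F\subset[-1,1]^k\times\mathcal S$, see \cite[Section 14]{Ke}. Identify $\{0,1\}^{\N}$ with the ternary Cantor set in $[0,1]$, and put $F_n=\{(w,c)\in\overline F:c_n=1\}$. These sets are compact, and a point of $\R^{k+1}$ lies in infinitely many of them if and only if it lies in $F$. The set
\[
\{r\le0\}\ \cup\ \bigcup_{n\ge1}\{1/n\}\times F_n\ \subset\ \R^{k+2}
\]
is closed, hence it is the zero set of a smooth function $\rho_0(r,w,c)\ge0$. Let $\chi(r)=e^{-1/r}\one_{\{r>0\}}$ and $\rho=\chi\rho_0$. Then $\rho$ has the same zeros, and $\rho/r^2$ is smooth.

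\step{2}{The system.}
Choose smooth compactly supported functions as follows.
\begin{itemize}
\item $\gamma\ge0$ is positive exactly on $(-2,2)$.
\item $\psi_1,\psi_2\ge0$ have disjoint supports in $(-2,-1)$, and each has integral $3$.
\item $\omega(r,z)$ equals $1$ on $[-3,-1]\times[-1,1]$ and vanishes for $r\ge-1/2$.
\end{itemize}
The state is $X=(R,w,C,Y,P,Z)$, where $w$ is constant and $P$ is complex. With $\rho$ evaluated at $(R,w,C)$, the equations are
\begin{align*}
dR&=ds,\qquad dC=\psi_2(R)\,{\rm Re}\,\alpha\,ds,\qquad dY=\tfrac12\gamma\gamma'(Y)ds+\gamma(Y)dW,\\
dP&=\big(\psi_1(R)+\partial_r\rho+iY\rho/R^2\big)\alpha\,ds,\\
dZ&=\big(\psi_2(R)\,{\rm Im}\,\alpha-\chi(R)\Phi(\rho,P,\alpha)\big)ds+\big(1-\omega(R,Z)\big)Z\,dW .
\end{align*}
For $x=(r,w,c,y,p,z)\in Q$ we have $Y_s=\varphi(W_s)\in(-2,2)$, where $\varphi'=\gamma(\varphi)$ and $\varphi(0)=y$. This $\varphi$ satisfies the assumptions of Lemma \ref{L:phase}. The coordinates other than $Z$ remain in a compact set $K_0$ that depends neither on $x\in Q$ nor on the control. Multiply the drifts of $P$ and $Z$ by a smooth compactly supported function of these coordinates, equal to $1$ on $K_0$. This leaves the trajectories from $Q$ unchanged, and \textbf{(H1)} now holds. We put $K=K_0\times[-1,1]$ and $\theta=-r$, so that $R_s=s-\theta$.

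\step{3}{Proof of (i) and (ii).}
Fix $c^*\in[0,1]$. Before $\theta$, use $\alpha=-p/3$ when $\psi_1(R)>0$, use $\alpha=(c^*-c-iz)/3$ when $\psi_2(R)>0$, and use $\alpha=0$ otherwise. Then $Z$ receives no noise and stays in $[-1,1]$, and $(C,P,Z)_\theta=(c^*,0,0)$. After $\theta$, use $\alpha=U$ with $U$ given by Lemma \ref{L:phase} (ii). Then $P=\rho U$, $\Phi=0$ and $Z=0$. This proves (i).

If $w\in E$, choose $c^*$ with $(w,c^*)\in F$. The zeros of $s\mapsto\rho(s-\theta,w,c^*)$ in $(\theta,T]$ form a sequence decreasing to $\theta$. Define $U$ by solving \eqref{phase} forward, restarting from the value $1$ at each of these times. This process is adapted to $W$. The product $\rho U$ is continuous, tends to $0$ at $\theta$, and solves the equation for $P$ with $\alpha=U$. Again $Z=0$ after $\theta$, which proves (ii).

\step{4}{Proof of (iii).}
Suppose that $\sup_s|Z_s|$ is essentially bounded for some control. For $s\ge\theta-1/2$ we have $dZ=-\chi(R)\Phi\,ds+Z\,dW$. Put $\mathcal E_{s,s'}=\exp(W_{s'}-W_s-(s'-s)/2)$. For $s<s'$ this variable is unbounded and independent of $\Fc_s$.

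Since $Z_\theta=Z_{\theta-1/2}\,\mathcal E_{\theta-1/2,\theta}$, we must have $Z_\theta=0$. For $\theta<s<T$, variation of constants then gives $Z_s\le0$ and $Z_T\le Z_s\mathcal E_{s,T}$, so $Z_s=0$. It follows that a.s. $\Phi=0$ a.e. on $(\theta,T)$.

After $\theta$ the coordinate $C$ is constant. As $w\notin E$, the point $(w,C_\theta)$ belongs to finitely many $F_n$. Hence $\rho>0$ on a random interval $(\theta,\theta+\varepsilon)$. By \eqref{Phi}, the adapted process $U=(P/\rho)\one_{\{\rho>0\}}$ has modulus one there, equals $\alpha$ a.e., and so solves \eqref{phase}. This contradicts Lemma \ref{L:phase} (i). \ep

Combining the theorem with Lemma \ref{L:count} gives the following.

\begin{Corollary}
In Theorem \ref{T:anal}, take $f=g=0$ and $\Dc=[0,T]\times D$, where $D$ is any compact set containing $K$. Then $v^w(0,\cdot)=0$ on $Q$.
\begin{enumerate}[(i)]
\item On a Brownian basis and for $x\in Q$, $v(0,x)$ equals $0$ if $w\in E$ and $-\infty$ otherwise. In particular $v$ need not be Borel.
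\item For the system associated with $E=\emptyset$ and for every separable basis, $v(0,\cdot)=-\infty$ on $Q$ outside countably many hyperplanes.
\end{enumerate}
\end{Corollary}

\begin{Remark}{\rm
The class of analytic sets cannot be enlarged. On a separable basis the controls form a Polish space for the $L^2(ds\otimes d\P)$ distance, and the admissible pairs $(x,\alpha)$ form a closed set. Its projection $\{v(0,\cdot)>-\infty\}$ is analytic. Assertion (ii) may be compared with the saturated adapted spaces of Hoover and Keisler \cite{HK}, which carry solutions of very general stochastic equations but are not separable.}
\end{Remark}

\section{Convergence of the penalized problems}\label{S:pos}

In this section \textbf{(H1)} and \textbf{(H2)} are in force and the basis is arbitrary.

\subsection{A scalar controlled state}

For a scalar state, weak limits can be replaced by a pathwise upper limit, which preserves adaptedness. Lattice operations on trajectories are a familiar tool for submodular problems, see e.g. \cite{DFFN}.

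\begin{Theorem}\label{T:scalar}
Suppose that $X=(L,Y)\in\R\times\R^{d-1}$, and that the equation for $Y$ involves neither $L$ nor $\alpha$. Then, for every closed set $\Dc$, we have $v_n\downarrow v=v^w$. An optimal control exists whenever this value is finite.
\end{Theorem}

\ni\textbf{Proof.} Fix $(t,x)$ with $v^w>-\infty$, the other case being trivial.

\step{1}{Lattice operations.}
Let $\alpha,\alpha'$ be controls with states $(L,Y)$ and $(L',Y)$. Define
\[
\alpha\sqcup\alpha'=\alpha\one_{\{L\ge L'\}}+\alpha'\one_{\{L<L'\}},\qquad
\alpha\sqcap\alpha'=\alpha'\one_{\{L\ge L'\}}+\alpha\one_{\{L<L'\}} .
\]
We have $d\langle L'-L\rangle\le C|L'-L|^2ds$, so the local time of $L'-L$ at zero vanishes \cite[Chapter IX, Lemma 3.3]{RY}. Tanaka's formula gives $d(L'-L)^+=\one_{\{L<L'\}}d(L'-L)$. Hence the two controls above have states $(L\vee L',Y)$ and $(L\wedge L',Y)$. At each time the two state-control pairs have at most been exchanged, so
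\begin{equation}\label{mod}
J_n(\alpha\sqcup\alpha')+J_n(\alpha\sqcap\alpha')=J_n(\alpha)+J_n(\alpha').
\end{equation}

\step{2}{Monotone limits.}
Let $\alpha^j$ be controls whose states $L^j$ form a monotone sequence. By the uniform moment bounds, $L^j$ converges to a progressive process $L$, both in $L^2(ds\otimes d\P)$ and in $L^2(\P)$ at each time. Along a subsequence, $\alpha^j$ converges weakly in $L^2(ds\otimes d\P)$ to a control $\alpha$, because $A$ is convex and compact. The equation is affine in the control and Lipschitz in the state, so it passes to the weak limit. Thus $(L,Y)$ is a modification of the state of $\alpha$. Concavity of $f$ gives
\[
J_n(\alpha)\ge\liminf_jJ_n(\alpha^j)\qquad\mbox{for every } n.
\]

\step{3}{Construction of an optimal control.}
Choose $\alpha^n$ with $J_n(\alpha^n)\ge v_n-2^{-n}$. Define $\gamma^{N,N}=\alpha^N$ and $\gamma^{n,N}=\alpha^n\sqcup\gamma^{n+1,N}$ for $n<N$. Since $J_{n+1}\le J_n\le v_n$, \eqref{mod} yields
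\[
J_n(\gamma^{n,N})\ge J_{n+1}(\gamma^{n+1,N})-2^{-n}.
\]
Summing, $J_n(\gamma^{n,N})\ge v^w-2^{1-n}$. The scalar state of $\gamma^{n,N}$ is $\max_{n\le j\le N}L^j$. By Step 2, there is a control $\gamma^n$ with scalar state $\sup_{j\ge n}L^j$ such that $J_k(\gamma^n)\ge v^w-2^{1-n}$ for $k\le n$. These states decrease with $n$. A second application of Step 2 gives a control $\alpha^*$ with $J_k(\alpha^*)\ge v^w$ for all $k$. By \eqref{dich}, $\alpha^*$ is admissible and $v\ge J(\alpha^*)\ge v^w$. \ep

\subsection{Noise-free constraints and linear systems}

The next proof uses a short look-ahead followed by derandomization, in the spirit of the density of adapted maps among causal couplings \cite{BL}. Its useful feature is that the law of the control is preserved exactly.

\begin{Theorem}\label{T:det}
We have $v_n\downarrow v=v^w$ in each of the following cases.
\begin{enumerate}[(a)]
\item $X=(L,Y)\in\R^{d_1}\times\R^{d-d_1}$ with $d_1\le d$, the equation for $L$ involves neither $Y$ nor $W$, and $\Dc=\Dc'\times\R^{d-d_1}$ with $\Dc'$ closed.
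\item $dX=(MX+B\alpha)ds+\Sigma\,dW$ with constant matrices, and $\Dc$ is any closed set.
\end{enumerate}
\end{Theorem}

\ni\textbf{Proof.} We may assume that $t=0<T$ and $v^w>-\infty$.

\step{1}{There is a closed set $\Kc\subset L^2([0,T];A)$ such that, on every basis, $\alpha$ is admissible if and only if $\alpha\in\Kc$ a.s.}

This is clear in case (a). In case (b), write $X=x^\alpha+N$, where $x^a$ solves $\dot x^a=Mx^a+Ba$ from $x$ and $N_s=\int_0^se^{(s-u)M}\Sigma\,dW_u$. The process $N$ takes values in the smallest $M$-invariant subspace $V$ containing $\ran\Sigma$. Let $\Dc_s$ be the section of $\Dc$ at time $s$, and put
\[
\Kc=\{a:\ x^a_s+V\subset\Dc_s\mbox{ for all }s\in[0,T]\}.
\]
This set is closed, and controls with values in $\Kc$ are admissible.

Conversely, let $\alpha$ be admissible and $0<h<s$. The vector $x^\alpha_{s-h}+e^{hM}N_{s-h}$ is $\Fc_{s-h}$-measurable. The Gaussian vector $N_s-e^{hM}N_{s-h}$ is independent of $\Fc_{s-h}$ and has support $V$. Their sum is within $Ch$ of $X_s\in\Dc_s$. Hence a.s. every point of $x^\alpha_{s-h}+V$ is within $Ch$ of $\Dc_s$. Let $h\to0$ for rational $s$. Since $\Dc$ is closed, we obtain $\alpha\in\Kc$ a.s.

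\step{2}{Reproducing the law of an optimal control.}
Let $\tilde\alpha$ attain $v^w$ on a basis with Brownian motion $\tilde W$, and let $h=T/n$. Take a Brownian motion $W$ and an independent variable $\zeta$, made of a Brownian motion $W^0$ and $n$ uniform variables, all independent. The process
\[
W^h_s=W^0_{s\wedge h}+W_{(s-h)^+}
\]
has the law of a Brownian motion. We construct $\alpha^h$ successively on the blocks $[jh,(j+1)h]$. Consider the conditional law of $\tilde\alpha$ on this block, given $\tilde W$ on $[0,(j+1)h]$ and $\tilde\alpha$ on $[0,jh]$. Evaluate it at the corresponding restrictions of $W^h$ and $\alpha^h$, and sample from it with a new uniform variable.

For both pairs $(\tilde W,\tilde\alpha)$ and $(W^h,\alpha^h)$, the Brownian increments on the block are independent of the pair up to time $jh$. By induction the two pairs have the same law. In particular $\alpha^h\in\Kc$ a.s. The restriction of $\alpha^h$ to the block is a function of $\zeta$ and $(W_s)_{s\le jh}$. So $\alpha^h$ is an admissible control for the system driven by $W$, in the filtration of $W$ initially enlarged by $\zeta$.

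\step{3}{Conclusion.}
As $h\to0$, $\|W^h-W\|_\infty\to0$ in probability. Hence $(W,\alpha^h)$ converges in law to $(\tilde W,\tilde\alpha)$, and $J(\alpha^h)\to v^w$ by Lemma \ref{L:stab} (ii). By Fubini's theorem we can freeze $\zeta$ at a value for which the control still lies in $\Kc$ a.s. and has payoff at least $J(\alpha^h)$. The frozen control is adapted to $W$, so it is available on every basis. Thus $v\ge v^w$. \ep

\section{An exact criterion for additive noise}\label{S:crit}

Let $A$ be the closed unit ball of $\R^m$, and let $B\in\R^{d\times m}$ and $\Sigma\in\R^{d\times q}$ be constant. We consider
\[
dX_s=\big(b(s,X_s)+B\alpha_s\big)ds+\Sigma\,dW_s .
\]

\begin{Theorem}\label{T:crit}
Fix a separable basis. The following are equivalent.
\begin{enumerate}[(i)]
\item $v=v^w$ for every closed set $\Dc$ and all $b,f,g$ satisfying \textbf{(H1)} and \textbf{(H2)}.
\item $\Sigma=0$ or $\ran B\subset\ran\Sigma$.
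\end{enumerate}
If (ii) fails, then for every $\varepsilon>0$ there exist a closed set $\Dc$ and functions $b$ and $0\le g\le1$, bounded together with all their derivatives, with the following properties for $f=0$. There is an admissible control from every point of $\Dc$, and
\[
v=0,\qquad v^w\ge1-\varepsilon
\]
on a nonempty open subset of $[0,T]\times\R^d$.
\end{Theorem}

\ni\textbf{Proof that (ii) implies (i).} If $\Sigma=0$, apply Theorem \ref{T:det} (a) with $d_1=d$. If $\ran B\subset\ran\Sigma$, Girsanov's theorem shows that the law of $X$, for any control on any basis, is equivalent to its law for $\alpha=0$. So either no control is admissible and $v=v^w=-\infty$, or all are and $v=v_n$ for every $n$. In the latter case Proposition \ref{P:pen} concludes. \ep

\ni\textbf{Proof of the last assertion.} Suppose that (ii) fails. We shall build a set in which a noise-free coordinate $Z$ must choose infinitely often between two lanes. Each choice is followed by a short test. Passing it requires the lane to agree with a fine digit of a noisy coordinate $Y$, and failing it sends $Z$ for good into a region without reward. The chosen lane in turn shifts the digit read at the next test. Passing all the tests therefore amounts to solving the equation of Lemma \ref{L:tsi}.

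\step{1}{Reduction to two coordinates.}
Since $\ran B\not\subset\ran\Sigma$, there is $\ell\in\R^d$ such that $\Sigma^\top\ell=0$ and $\mathbf e=B^\top\ell$ is a unit vector. Since $\Sigma\ne0$, there is $\kappa$ with $|\Sigma^\top\kappa|=1$. Subtracting a multiple of $\ell$ from $\kappa$, we may assume that $\mathbf c=B^\top\kappa$ is orthogonal to $\mathbf e$. Put $y=\kappa\cdot x$ and $z=\ell\cdot x$. As $\kappa$ and $\ell$ are linearly independent, we can prescribe $b^y=\kappa\cdot b$ and $b^z=\ell\cdot b$ freely.

By Lemma \ref{L:count} there is a regular time $\theta\in(0,T)$. We use the time variable $u=s-\theta$, and write $Y(u)=\kappa\cdot X_{\theta+u}$ and $Z(u)=\ell\cdot X_{\theta+u}$. With the scalar Brownian motion $\beta(u)=\kappa\cdot\Sigma(W_{\theta+u}-W_\theta)$, we have for $u\ge0$
\begin{equation}\label{yz}
dY=(b^y+\mathbf c\cdot\alpha)du+d\beta,\qquad dZ=(b^z+\mathbf e\cdot\alpha)du .
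\end{equation}

\step{2}{The constraint.}
For $n\ge0$ set
\[
u_n=2^{-n}(T-\theta),\qquad p_n=\delta\,2^{-n^2},\qquad \tau_n=p_n^4 ,
\]
where $\delta\in(0,1)$ is so small that $\tau_n\le u_n/8$ and $p_n^2\le u_n/6$ for all $n$. For $n\ge1$, \emph{stage $n$} is the interval $[u_n,2u_n]$, so that larger indices come earlier. On stage $n$, let $\lambda$ be the continuous function that vanishes at both ends and has successive slopes $+1,-1,+1,-1$, with break points
\[
u_n+3\tau_n,\qquad u_n+5\tau_n,\qquad \tfrac32u_n+2\tau_n .
\]
It is positive inside the stage. The $n$-th \emph{test} is $I_n=[u_n+3\tau_n,u_n+4\tau_n]$, where $\lambda$ decreases from $3\tau_n$ to $2\tau_n$. For $n\ge2$ let $I_n'$ be the open interval between $I_n$ and $I_{n-1}$, and let $I'_1=(u_1+4\tau_1,u_0]$. Define
\[
\mu=\lambda\ \mbox{ on }I_n,\qquad \mu(u)=u-u_n-2\tau_n\ \mbox{ on }I'_n .
\]
Then $\mu>\lambda$ on each $I'_n$. The only discontinuities of $\mu$ are downward jumps at the left ends of the tests, and the left limit at the beginning of $I_n$ is
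\begin{equation}\label{jump}
u_{n+1}+3\tau_n-2\tau_{n+1}>4\tau_n .
\end{equation}
In particular $\mu$ is lower semicontinuous, so the set
\[
\Dc=\{u\le0\}\ \cup\ \{u>0,\ |z|=\lambda(u)\}\ \cup\ \{u>0,\ |z|\ge\mu(u)\}
\]
is closed. We call its second part the \emph{lanes} and its third part the \emph{outer region}. Let $g$ be a smooth function of $z$ with values in $[0,1]$, equal to $1$ at $z=0$ and to $0$ for $|z|\ge\mu(u_0)$. An admissible control has payoff $\P(Z(u_0)=0)$.

\step{3}{The drift.}
Choose $h\in C_c^\infty((7/4,2))$ with $\int h(a)(2-a)da=1$, and put $h_n(u)=\frac\pi2p_{n-1}u_n^{-2}h(u/u_n)$. This function is supported in the last affine piece of stage $n$, and
\begin{equation}\label{shift}
\int h_n\lambda\,du=\tfrac\pi2\,p_{n-1}.
\end{equation}
Let $\chi_n\ge0$ be smooth, nonzero and supported in $I_n$. We take it so small that $\chi_n(u)\sin(y/p_n)$ and its derivatives up to order $n$ are bounded by $2^{-n}$. Let $\iota\in C_c^\infty(\R)$ satisfy $\iota(z)=z$ for $|z|\le T$. We set
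\[
b^y=\iota(z)\sum_{n\ge1}h_n(u),\qquad b^z=-\sum_{n\ge1}\chi_n(u)\sin(y/p_n).
\]
Since $\sum_np_{n-1}u_n^{-j}<\infty$ for all $j$, both series converge uniformly with all their derivatives. Both drifts vanish for $u\le0$. Moreover $|b^z|\le1$, and $b^z=0$ outside the tests.

\step{4}{An admissible control exists from every point of $\Dc$.}
Set $\sgn0=1$. To \emph{escape} from a point means to use the constant control $\sgn(z)\mathbf e$ until $T$. Then $|Z|$ is nondecreasing, with slope $1$ outside the tests. Since $\mu$ decreases on the tests, has slope $1$ elsewhere and only jumps down, escaping is admissible from the outer region. It is also admissible from $\{u\le0\}$: at the beginning of each $I_n$, $|Z|$ is at least the length of $I'_{n+1}$, which exceeds $3\tau_n$. From a point on a lane outside the tests, follow the lane with $\alpha=\pm\lambda'\mathbf e$ until the next test, if any, and then escape.

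\step{5}{Gaussian estimates.}
Below, $C$ denotes constants independent of $n$ and $\delta$. If $N$ is Gaussian with any mean and standard deviation $\varsigma\ge1$, then for $a>0$
\begin{equation}\label{gauss}
\P(|\cos N|\le a)+\P(|\sin N|\le a)\le Ca,\qquad \big|\E[\sgn\cos N]\big|\le C/\varsigma .
\end{equation}
The first bound holds because $N$ modulo $\pi$ has a bounded density. For the second, a shift by $\pi$ reverses the sign and moves the law of $N$ by at most $C/\varsigma$ in total variation. We also set
\[
O_n=p_n^{-1}\sup_{u_n\le u\le u_n+4\tau_n}|\beta(u)-\beta(u_n)|,\qquad\mbox{so that }\quad\E[O_n]\le Cp_n .
\]

\step{6}{$v(t,x)=0$ for $t\le\theta$.}
Let $\alpha$ be admissible and $G=\{Z(u_0)=0\}$. We must show that $\P(G)=0$.

We first claim that, on $G$, $|Z|=\lambda$ on every $I'_n$. Since $\mu>\lambda$ on $I'_n$, continuity shows that the path spends all of $I'_n$ on the lanes or all of it in the outer region. This gives the claim for $n=1$. If it holds for $n$, then $|Z|=2\tau_n$ at the end of $I_n$. As $|\dot Z|\le2$, we get $|Z|\le4\tau_n$ at the beginning of $I_n$. By \eqref{jump}, the path was not in the outer region during $I'_{n+1}$. The claim follows by induction.

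Put $\xi_n=\sgn Z(\frac32u_n)$. Since $|Z|\ge\lambda$, this is the sign of $Z$ throughout the interior of stage $n$. On $G$ and outside the tests we have $|\mathbf e\cdot\alpha|=1$ a.e. for $u>0$, hence $\alpha=\pm\mathbf e$ and $\mathbf c\cdot\alpha=0$. By \eqref{yz} and \eqref{shift}, on $G$ and for $u\in I_n$,
\[
\Big|Y(u)-Y(0)-\beta(u)-\frac\pi2\sum_{j>n}\xi_jp_{j-1}\Big|\le|\mathbf c|\sum_{j\ge n}\tau_j .
\]
Let $N_n=(Y(0)+\beta(u_n))/p_n$ and $\eta_n=\sgn\cos N_n$. Dividing by $p_n$, we obtain on $G$
\begin{equation}\label{digit}
\sup_{u\in I_n}\Big|\frac{Y(u)}{p_n}-N_n-\frac\pi2\xi_{n+1}\Big|\le O_n+C4^{-n}.
\end{equation}
Given $\Fc_\theta$, $N_n$ is Gaussian with variance at least $1$. By Step 5 and the Borel--Cantelli lemma, a.s. $O_n+C4^{-n}<2^{-n}<|\cos N_n|$ for all large $n$. Now $\sin(N_n+\frac\pi2\xi_{n+1})=\xi_{n+1}\cos N_n$. So \eqref{digit} shows that, on $G$ and for large $n$, $\sin(Y/p_n)$ is nonzero with sign $\xi_{n+1}\eta_n$ throughout $I_n$.

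On $G$, the process $\xi_nZ$ decreases by exactly $\tau_n$ over $I_n$. Since $|\alpha|\le1$,
\[
-\tau_n\ \ge\ -\tau_n-\xi_n\int_{I_n}\chi_n(u)\sin\big(Y(u)/p_n\big)du .
\]
Hence $\xi_n=\xi_{n+1}\eta_n$ for all large $n$, a.s. on $G$.

We apply Lemma \ref{L:tsi} with $s_n=\theta+\frac32u_n$, $U_n=\xi_n$ and $\Xi_n=\eta_n$. The measurability assumptions hold because $s_{n+1}<\theta+u_n<s_n$. Given $\Rc_n$, the Brownian bridge formula shows that $N_n$ is Gaussian with variance $u_n/(6p_n^2)$, which tends to infinity. Thus \eqref{gauss} gives \eqref{osc}, and $\P(G)=0$. Together with Step 4, this proves $v(t,x)=0$.

\step{7}{$v^w(t,x)\ge1-C\delta$ when $t<\theta$ and $|z|<\theta-t$.}
Fix $M\ge1$. We construct a control $\alpha=a\,\mathbf e$ that violates the constraint only for $0<u<u_M$. Note that $\mathbf c\cdot\alpha=0$. First steer $Z$ to $0$ at time $\theta$ with a constant $a$. Then keep $Z=0$ on $[0,u_M]$ with $a=-b^z$. For $n=M,\dots,1$, define recursively the $\Fc_{\theta+u_n}$-measurable variables
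\[
\hat Y_n=Y(0)+\beta(u_n)+\frac\pi2\sum_{n<j\le M}\xi_jp_{j-1},\qquad \xi_n=\sgn\sin(\hat Y_n/p_n).
\]
During stage $n$ use $a=\xi_n\lambda'-b^z$. Do so until the first time which lies in some test $I_n$, $n\le M$, and at which $\xi_n\sin(Y/p_n)\le0$. From that time on, escape.

Before the escape we have $Z=\xi_n\lambda$ on stage $n$, and $Y=\hat Y_n+\beta-\beta(u_n)$ on $I_n$. On $I_n$ the control is then $a=-\xi_n(1-\chi_n|\sin(Y/p_n)|)$. So $\alpha$ is well defined, adapted and $A$-valued, and the constraint holds for $u\ge u_M$.

An escape during $I_n$ requires $|\sin(\hat Y_n/p_n)|\le O_n$. The variable $O_n$ is independent of $\hat Y_n$. Given $\Fc_{\theta+u_{n+1}}$, $\hat Y_n/p_n$ is Gaussian with variance at least $1$. By Step 5 this event has probability at most $Cp_n$. If there is no escape, then $Z(u_0)=0$. Therefore, for every $k$,
\[
v_k(t,x)\ \ge\ 1-C\sum_{n\ge1}p_n-k\,u_M\ \ge\ 1-C\delta-k\,u_M .
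\]
Let $M\to\infty$ and then $k\to\infty$. Proposition \ref{P:pen} gives $v^w(t,x)\ge1-C\delta$. Choosing $\delta$ small proves the last assertion, and with it that (i) implies (ii). \ep

\begin{Remark}{\rm
The theorem applies to the planar system $dY=b^y\,ds+dW$, $dZ=(b^z+\alpha)ds$, while there is no gap in dimension one by Theorem \ref{T:scalar}. It shows that the factor $Y$ in Theorem \ref{T:scalar} cannot be allowed to depend on the controlled coordinate. It also shows that the linear drift in Theorem \ref{T:det} (b) cannot be replaced by a smooth one. Finally, $v$ is bounded on $\Dc$ in this example, so the growth assumption under which \cite{Kh} obtains maximality does not rule out a gap.}
\end{Remark}

\appendix
\section{Appendix}

We assume \textbf{(H1)} and \textbf{(H2)} and fix $(t,x)$.

\begin{Lemma}\label{L:stab}
Let $\alpha^n$ be controls on arbitrary bases with Brownian motions $W^n$.
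\begin{enumerate}[(i)]
\item There are a control $\tilde\alpha$ on some basis and a subsequence along which $\limsup_nJ_k(\alpha^n)\le J_k(\tilde\alpha)$ for every $k$.
\item Let $\tilde\alpha$ be a control on a basis with Brownian motion $\tilde W$. If $(W^n,\alpha^n)$ converges in law to $(\tilde W,\tilde\alpha)$ in $C([0,T];\R^q)\times L^2([t,T];A)$, then $J(\alpha^n)\to J(\tilde\alpha)$.
\end{enumerate}
\end{Lemma}

\ni\textbf{Proof.} (i) Let $X^n$ be the states and $\Gamma^n=\int_t^\cdot\alpha^n_sds$. We have uniform moment bounds and $\E|X^n_s-X^n_u|^4\le C|s-u|^2$. So the laws of $(W^n,\Gamma^n,X^n)$ are tight. After extraction and Skorokhod representation, the triples converge uniformly a.s. to some $(\tilde W,\tilde\Gamma,\tilde X)$.

Future increments of $W^n$ are independent of the past of the triple, and this property passes to the limit. Hence $\tilde W$ is a Brownian motion in the augmented filtration of the limit. Since $A$ is convex and compact, $\tilde\Gamma$ has an $A$-valued progressive derivative $\tilde\alpha$, and a.s. $\alpha^n\to\tilde\alpha$ weakly in $L^2([t,T])$.

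The drift terms in \eqref{sde} converge pathwise. The stochastic integrals converge in probability, because their Riemann sums converge and approximate them in $L^2$ uniformly in $n$. So $\tilde X$ is the state of $\tilde\alpha$. The integral of $f$ is weakly upper semicontinuous in the control by concavity, and Fatou's lemma concludes.

(ii) Repeat the argument along any subsequence, with $\alpha^n\in L^2$ as a fourth component. The controls now converge strongly, so the payoffs converge. The limit is $J(\tilde\alpha)$, because by Picard iteration the law of $(W,\alpha)$ determines that of $(W,\alpha,X)$. \ep

\ni\textbf{Proof of Proposition \ref{P:pen}.} Every control is an $L^2(ds\otimes d\P)$ limit of adapted step controls with values in finite subsets of $A$, and $J_n$ is continuous for this convergence. Fix a time grid and a finite set of values. Backward induction computes the supremum over the corresponding step controls from the laws of \eqref{sde} under constant controls. These laws do not depend on the basis, so neither does $v_n$. By \eqref{dich}, $v_n\ge v^w$.

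Let $\bar v$ be the decreasing limit of $v_n(t,x)$, and suppose that it is finite. Choose $\alpha^n$ with $J_n(\alpha^n)\ge v_n-1/n$. Since $J_k\ge J_n$ for $k\le n$, Lemma \ref{L:stab} (i) gives $\tilde\alpha$ with $J_k(\tilde\alpha)\ge\bar v$ for all $k$. By \eqref{dich}, $\tilde\alpha$ is admissible and $v^w\ge J(\tilde\alpha)\ge\bar v$. So $v^w=\bar v$, and this value is attained. Finally each $v_n$ is continuous by the usual estimates for \eqref{sde}, so $v^w=\inf_nv_n$ is upper semicontinuous. \ep

\end{document}
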